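\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ed}{\mathrm{ed}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{Strongly connected automata are synchronizable\\ with exponentially high probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a random strongly connected automaton with $n$ states and $k\ge2$ letters is synchronizing with probability $1-e^{-\Theta(n)}$. For every sufficiently large $k$ we find the exact rate: the failure probability is $((k-1)^{k-1}/k^k)^{n+o(n)}$. We also show that an unrestricted random automaton is synchronizing with probability $1-(1-\nu_k+o(1))n^{1-k}$, where $\nu_k$ is the positive root of $1-\nu=e^{-k\nu}$, and we find the asymptotic probability of every fixed rank. This settles the questions about convergence rates posed by Berlinkov~\cite{Ber}.

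\smallskip\noindent\textbf{Keywords:} synchronizing automata, random mappings, random digraphs, large deviations
\end{abstract}

\section{Synchronizing automata}

Consider a complete deterministic automaton $\A$ with state set $Q$ and alphabet $\Sigma$, and write $q.w$ for the image of a state $q$ under a word $w$. The \emph{rank} of $\A$ is the minimum of $|Q.w|$ over all words. If the rank is $1$, then $\A$ is \emph{synchronizing}, and a word attaining it is a \emph{reset word}. \v{C}ern\'y's conjecture asserts that a synchronizing automaton with $n$ states has a reset word of length at most $(n-1)^2$; the survey~\cite{Vol} describes this problem and the applications of reset words.

This paper concerns the probability that a reset word exists. Cameron~\cite{Cam} conjectured that for two random letters it tends to $1$. Berlinkov~\cite{Ber} proved that it is $1-\Theta(1/n)$. The examples that make this rate tight have two terminal strongly connected components. He therefore asked what happens when this obstruction is removed, asked for the distribution of the rank, and made two predictions.

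\begin{conjecture}[Berlinkov]
\textup{(A)} A random $k$-letter automaton is synchronizing with probability $1-\Theta(n^{1-k})$. \textup{(B)} A random automaton with a unique terminal strongly connected component fails to be synchronizing with exponentially small probability.
\end{conjecture}

We prove (A), with the leading constant. Statement (B) needs a correction, because the unique component may have just two states; the probability in question is $\Theta(n^{2-2k})$. Our main result is that small components are the only obstacle. The exponential bound holds for the giant component of a random automaton, and for a random strongly connected automaton.

Early work by Skvortsov and Zaks~\cite{SZ} treated alphabets that grow with $n$. For two letters, Nicaud~\cite{Nic} found reset words of length $O(n\log^3n)$ with high probability. Chapuy and Perarnau~\cite{CP} lowered this to $O(\sqrt n\log n)$; see also Martinsson~\cite{Mar}. Berlinkov and Nicaud~\cite{BN} determined the asymptotic failure probability in a different model, that of almost-group automata. The closest recent result is in a preprint of Cheng~\cite{Che} on learning binary automata. His analysis of the walk on pairs of states shows that, for every fixed $A$, a binary automaton is non-synchronizing and has no small terminal component with probability $o(n^{-A})$. We are not aware of an earlier exponential bound for a fixed alphabet.

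Our proof does not rely on these results, but it borrows several ideas. As in~\cite{Ber}, we use Kari's stability relation~\cite{Kar} and Trahtman's way of getting a stable pair from two cliques~\cite{Tra}. From Nicaud~\cite{Nic} we take the idea of shrinking the state set by a power of one letter before looking at the other. Revealing transitions in small batches is the sprinkling method of random graph theory. The main new step uses a small linear number of transitions to produce quadratically many images of one triple of states.

\section{The probability of being synchronizable}

Let $Q=\{1,\dots,n\}$ and let $\Sigma$ consist of $k\ge2$ letters, two of which are called $a$ and $b$. The number $k$ is fixed and $n\to\infty$. In a \emph{random automaton} the $kn$ transitions have independent uniform targets. An event holds \emph{with exponentially high probability} (w.e.p.) if it fails with probability $e^{-\Omega(n)}$.

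A set of states is \emph{closed} if every letter maps it into itself. By a \emph{component} we always mean a minimal nonempty closed set, that is, a terminal strongly connected component. It is \emph{large} if it has more than $n/2$ states, and \emph{small} otherwise. Let $f_{n,k}$ be the proportion of non-synchronizing automata among the strongly connected automata on $Q$. Define $\nu=\nu_k\in(0,1)$ and $\gamma_k$ by
\[
1-\nu=e^{-k\nu},\qquad \gamma_k=\frac{(k-1)^{k-1}}{k^k}.
\]
Note that $\nu_k\ge\nu_2=0.7968\ldots$ and $\gamma_k\ge 1/(ek)$. The main result is as follows.

\begin{theorem}\label{th:main}
For every $k\ge2$ there is $c>0$ such that, for all large $n$,
\begin{enumerate}
\item[(a)] a random automaton has a large non-synchronizing component with probability at most $e^{-cn}$;
\item[(b)] $\gamma_k^{\,n+o(n)}\le f_{n,k}\le e^{-cn}$.
\end{enumerate}
\end{theorem}

Part (a) allows small components to be present as well. Hence it reduces all questions of polynomial order to counting them.

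\begin{theorem}\label{th:rank}
Let $\A$ be a random automaton with $k\ge2$ letters. Then
\[
\Pr(\A\text{ is synchronizing})=1-\frac{1-\nu_k+o(1)}{n^{k-1}}.
\]
For every fixed $d\ge2$,
\[
\Pr(\A\text{ has rank }d)\sim\bigl((d-1)!\bigr)^{k-1}\left(\frac{1-\nu_k}{n^{k-1}}\right)^{d-1}.
\]
Moreover,
\[
\Pr(\A\text{ is not synchronizing}\mid\A\text{ has a unique component})\sim\frac{(2^k-1)\,\nu_k(2-\nu_k)}{2\,n^{2k-2}}.
\]
\end{theorem}

For two letters the failure probability is thus $(0.2031\ldots+o(1))/n$. Finally, we close the gap in Theorem~\ref{th:main}(b) for all but finitely many alphabet sizes.

\begin{theorem}\label{th:rate}
There is an absolute constant $k_0$ such that $f_{n,k}=\gamma_k^{\,n+o(n)}$ for every $k\ge k_0$.
\end{theorem}

Besides Chernoff's bounds we use McDiarmid's inequality~\cite{McD}: if $\xi$ is a function of $m$ independent variables, and changing one variable changes $\xi$ by at most $L$, then each of the events $\xi\le\E\xi-u$ and $\xi\ge\E\xi+u$ has probability at most $\exp(-2u^2/(mL^2))$.

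\section{Connectivity and the Upper Bound}

Here we estimate the sizes of components and then construct many non-synchronizing strongly connected automata. The first two lemmas are versions of classical results, see~\cite{Gru,Kor,CN,CD}. We prove them in the form that we need.

\begin{lemma}\label{lem:gap}
\textup{(a)} Let $\varepsilon>0$. W.e.p., for every state, the number of states reachable from it is either at most $\varepsilon n$ or within $\varepsilon n$ of $\nu n$.

\textup{(b)} For fixed $j\ge1$, the small components contain at least $j$ states in total with probability $O(n^{-(k-1)j})$.
\end{lemma}
\begin{proof}
(a) Search the automaton from a state $p$, taking the successive targets from a sequence $U_1,U_2,\dots$ of independent uniform states. If exactly $s$ states are reachable, then $\{p,U_1,\dots,U_{ks}\}$ has $s$ elements. The expected size of this set is $n(1-e^{-ks/n})+O(1)$. The only zeros of $1-e^{-kx}-x$ in $[0,1]$ are $0$ and $\nu$. So McDiarmid's inequality and a union bound over $p$ and $s$ give the claim.

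(b) By (a) we may assume that each small component has at most $\varepsilon n$ states. A union of some of them is then a closed set of size between $j$ and $j+\varepsilon n$. The expected number of closed sets of size $s$ is $\binom ns(s/n)^{ks}\le(e(s/n)^{k-1})^s$. For small $\varepsilon$ these bounds decrease geometrically throughout that range.
\end{proof}

Let $s_m$ be the probability that a random $m$-state automaton is strongly connected. Let $\pi(l,m)$ be the probability that a random map from an $l$-set to an $m$-set is onto. Put $\omega=\nu^{1-k}(1-\nu)^{(1-\nu)/\nu}$, so that $\omega\ge1/e$. The expected number of components of size $m$ in a random $N$-state automaton is $\binom Nm(m/N)^{km}s_m$, and by Stirling's formula
\begin{equation}\label{eq:comp}
\binom Nm\left(\frac mN\right)^{km}=\omega^{-m}e^{o(m)}\qquad\text{when }m/N\to\nu .
\end{equation}

\begin{lemma}\label{lem:surj}
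\textup{(a)} $\pi(l,m)\le3\sqrt m\,\nu^{km-l}\omega^m$ for all $l\ge0$ and $m\ge1$.

\textup{(b)} Both $s_n$ and $\pi(kn,n)$ are $\omega^ne^{o(n)}$.
\end{lemma}
\begin{proof}
(a) The number $\tau$ of uniform draws needed to see all $m$ values is a sum of independent geometric variables. Hence
\[
\pi(l,m)\le\nu^{-l}\,\E\nu^\tau=\nu^{m-l}\prod_{i=0}^{m-1}\frac{1-i/m}{1-\nu i/m}
\le\nu^{m-l}\,\frac{m!}{m^m}\exp\Bigl(-m\int_0^1\ln(1-\nu u)\,du\Bigr).
\]
The integral equals $-1-\frac{1-\nu}{\nu}\ln(1-\nu)$, and $m!\le3\sqrt m\,(m/e)^m$.

(b) Since $s_n\le\pi(kn,n)$, only a lower bound on $s_n$ is needed. By Lemma~\ref{lem:gap}, for some $m=(\nu+o(1))N$ a random $N$-state automaton has a component of size $m$ with probability at least $1/(2N)$. For this $m$, \eqref{eq:comp} gives $s_m\ge\omega^me^{-o(m)}$. Given $n$, we can choose $N$ so that $n-o(n)\le m\le n$. Now take a strongly connected $m$-state automaton, subdivide an $a$-transition by a new state, and direct the other $k-1$ transitions of that state to old states. This can be done in $m^k$ ways, is reversible, and preserves strong connectivity. Thus $s_{m+1}\ge(m/(m+1))^{k(m+1)}s_m\ge4^{-k}s_m$ for every $m$, and the claim follows.
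\end{proof}

The automata in the next lemma have two tracks, each of which counts consecutive letters $a$. Two states that start on different tracks swap tracks at the same moment, so they never meet. The construction is cheap because one track is very small.

\begin{lemma}\label{lem:tracks}
$f_{n,k}\ge\gamma_k^{\,n+o(n)}$.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor\frac12\log_kn\rfloor$ and $r=\lceil n^{4/5}\rceil$. Let $m$ be the largest integer with $n':=m(1+k+\dots+k^{\ell-1})\le n-\ell r$. Then $m=\Theta(\sqrt n)$ and $n-n'=O(n^{4/5}\ln n)$. Partition $\{1,\dots,n'\}$ into sets $S_0,\dots,S_{\ell-1}$ of sizes $n_i=mk^{\ell-1-i}$.

Consider the automata on these states in which $a$ maps $S_i$ into $S_{i+1\bmod\ell}$, all other letters map into $S_0$, and every state has an incoming transition. Exactly $kn_i$ transitions are aimed at $S_i$. By Lemma~\ref{lem:surj}, the number of such automata is $\omega^ne^{o(n)}\prod_in_i^{kn_i}$.

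Choose one of them uniformly. For each state choose an incoming transition uniformly, and call its source the \emph{parent} of that state. By symmetry, the choices form independent uniform injections from each $S_i$ to the $kn_i$ transitions aimed at it. So, given the choices of any other states, a state has a prescribed parent with probability at most $2/m$. Following parents from a state, we return to it within $n^{1/4}$ steps with probability $O(n^{-1/4})$. There are at most $n^{3/4}$ longer cycles, so the parent map has $O(n^{3/4})$ cycles on average. Each cycle meets $S_0$. Therefore at least half of our automata have a set $I\subseteq S_0$ of size at most $r-m$ such that every state is reachable from $I$.

Extend each such automaton as follows. Split the remaining states in a fixed way into $T_0,\dots,T_{\ell-1}$ with $|T_0|\ge r$ and $|T_i|=r$ for $i>0$. Every letter other than $a$ maps the new states into $T_0$, and $b$ permutes $T_0$ cyclically. The letter $a$ maps $T_i$ onto $T_{i+1}$ for $i<\ell-1$, and maps $T_{\ell-1}$ onto $I\cup S_{\ell-1}.a$. After that, redirect all $a$-transitions from $S_{\ell-1}$ to a fixed state of $T_0$.

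Every state now reaches $T_0$ and is reachable from it, so the result is strongly connected. A pair with one state in $S_i$ and the other in $T_i$ is always mapped to a pair of the same kind, so the result is not synchronizing. It determines the partition, through the number of letters $a$ needed to leave $\{1,\dots,n'\}$, and it arises from at most $n^m=e^{o(n)}$ of the original automata. Summing over the $n'!/\prod_in_i!$ partitions, we obtain at least
\[
e^{-o(n)}\,n^{kn}\omega^n\prod_i(n_i/n')^{(k-1)n_i}
\]
automata. Here $n_i/n'=(1+o(1))(1-1/k)k^{-i}$ uniformly in $i$, and $\sum_iin_i/n'\to1/(k-1)$. So the product is $\gamma_k^{\,n+o(n)}$. It remains to divide by $n^{kn}s_n$.
\end{proof}

\section{The Lower Bound}

We now prove that a large component is synchronizing w.e.p. A pair $\{p,q\}$ is a \emph{deadlock} if no word merges it, and is \emph{stable} if no word maps it to a deadlock. A \emph{congruence} is an equivalence relation on $Q$ preserved by all letters. Stability is a congruence~\cite{Kar}. The \emph{underlying graph} of an automaton has one labelled edge for each transition.

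The plan is the following. Subsection~\ref{sub:graph} collects four properties of the underlying graph of two random letters. In Subsection~\ref{sub:stable} we define \emph{flexible} binary automata and show that flexibility gives a very large stability class. In Subsection~\ref{sub:free} we hide a small fraction of the transitions and find states that can move freely without using them. Subsection~\ref{sub:flex} shows that flexibility follows if a triple of such states has quadratically many images whose $b$-transitions are still hidden. These images are constructed in Subsection~\ref{sub:growth}.

\subsection{The Structure of the Underlying Graph}\label{sub:graph}

For a set $S$ of states, let $\ed(S)$ be the number of edges with both ends in $S$. Let $N_h(S)$ be the set of states from which a directed path of length at most $h$ leads to $S$. A \emph{short cycle} is a cycle of length at most $\sqrt{\ln n}$, with directions ignored; loops and double edges count as cycles. Put $\alpha=(8e)^{-40}$.

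\begin{lemma}\label{lem:graph}
Let $\varepsilon>0$. The underlying graph of a random binary automaton has the following properties.
\begin{enumerate}
\item[(a)] W.e.p.\ $\ed(S)\le\frac{41}{40}|S|$ whenever $\varepsilon n\le|S|\le\alpha n$.
\item[(b)] W.e.p.\ some set of $o(n)$ states meets all short cycles.
\item[(c)] For each $h$ there is $\delta>0$ such that w.e.p.\ $|N_h(S)|\le\varepsilon n$ whenever $|S|\le\delta n$.
\item[(d)] For every sufficiently large constant $h$, w.e.p.\ $|Q.a^h|\le\varepsilon n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The expected number of offending sets of size $s$ is at most $\binom ns4^s(s/n)^{41s/40}\le(4e\alpha^{1/40})^s=2^{-s}$.

(b) The expected number of cycles of length $l$ is at most $4^l$, so that of short cycles is $\lambda\le n^{o(1)}$. Vertex-disjoint cycles occur independently. Hence $j=\lceil n/\ln n\rceil$ disjoint short cycles exist with probability at most $\lambda^j/j!\le e^{-(1-o(1))n}$. Take the states of a maximal disjoint family.

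(c) Some set of at most $\delta n$ states receives more than $\varepsilon n/2$ edges with probability at most $2^n4^n\delta^{\varepsilon n/2}$. For small $\delta$ this proves the case $h=1$, and the general case follows by iteration.

(d) By~\cite[Theorem~2]{FO}, $\E|Q.a^h|\sim(1-\tau_h)n$, where $\tau_0=0$ and $\tau_{h+1}=e^{\tau_h-1}$; note that $\tau_h\to1$. An $a$-path of length $h$ that uses the transition from $p$ ends in one of $p.a,\dots,p.a^h$. So changing one transition changes $|Q.a^h|$ by at most $h$, and McDiarmid's inequality applies.
\end{proof}

\subsection{Flexible Automata and Stable Pairs}\label{sub:stable}

Call an automaton on $Q$ with letters $a,b$ \emph{flexible} if there are a set $G\subseteq Q$ and a collection of pairs of distinct states of $G$, called \emph{free} pairs, with the following properties.
\begin{enumerate}
\item[(F1)] Every set of more than $n/2$ states contains a free pair.
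\item[(F2)] Any two states of $G$ can be merged.
\item[(F3)] If $(q,q')$ is free, then more than $|Q\setminus G|$ states have the form $q.w$ with $(q,q').w$ free.
\item[(F4)] If $(q,q')$ is free and $p\in G\setminus\{q\}$, then there is a word $w$ such that $p.w=q'.w$ and $(q,q').w$ is free.
\item[(F5)] Every congruence containing a free pair has a class of size at least $3n/4$.
\end{enumerate}
Property (F2) alone would not suffice, since every deadlock might have a state outside $G$. Properties (F3) and (F4) deal with such deadlocks.

\begin{lemma}\label{lem:stable}
Suppose that two of the letters of a $k$-letter automaton form a flexible automaton, and that the $k$-letter automaton has a large component $C$. Then the stability relation of $C$ has a class of size at least $3n/4$.
\end{lemma}
\begin{proof}
By a \emph{clique} we mean a subset of $C$ of the greatest possible size in which all pairs are deadlocks. Every word is injective on a clique and maps it to a clique. In particular, each state of $C$ belongs to a clique.

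Consider all $(K,q,q')$ such that $(q,q')$ is a free pair in $C$ and $K$ is a clique containing $q$. They exist by (F1). Choose one that maximizes the number of states of $K\setminus\{q\}$ forming a deadlock with $q'$. Applying a word cannot decrease this number.

Let $W$ be the set of states of $G$ that are the only deadlock partner in $G$ of some state outside $G$. Then $|W|\le|Q\setminus G|$. By (F3) we may apply a word and assume that $q\notin W$.

Suppose that some $z\in K\setminus\{q\}$ does not form a deadlock with $q'$. Since $\{z,q\}$ is a deadlock, (F2) gives $z\notin G$. Since $q\notin W$, there is another deadlock $\{z,p\}$ with $p\in G\setminus\{q\}$. Take $w$ from (F4). Then $\{z.w,q'.w\}=\{z.w,p.w\}$ is a deadlock, so $(K.w,q.w,q'.w)$ contradicts maximality.

Hence $q'$ forms a deadlock with every state of $K\setminus\{q\}$. As in~\cite{Tra}, this makes $\{q,q'\}$ stable: if $\{q,q'\}.u$ were a deadlock, then $(K\cup\{q'\}).u$ would consist of $|K|+1$ states, any two of which form a deadlock. Now apply (F5) to the congruence that is stability on $C$ and equality elsewhere.
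\end{proof}

Our goal is therefore the next statement.

\begin{theorem}\label{th:flex}
A random binary automaton is flexible w.e.p.
\end{theorem}

\subsection{Hidden Transitions and Free Triples}\label{sub:free}

Until Theorem~\ref{th:flex} is proved, the alphabet is $\{a,b\}$. Put $\mu=\alpha/14$. Using Lemma~\ref{lem:graph}, choose positive constants $\beta\le\alpha/84$, $h\ge4$ and $\delta\le\beta$, in this order, so that w.e.p.
\begin{gather}
|S|\le42\beta n\ \Longrightarrow\ |N_4(S)|\le\mu n,\label{eq:n4}\\
R:=Q.a^h\text{ has at most }\beta n/4\text{ states},\label{eq:R}\\
|S|\le6\delta n\ \Longrightarrow\ |N_h(S)|\le\beta n/4.\label{eq:nh}
\end{gather}
Also choose an integer $M$ with $(16/17)^M\le\beta/4$.

Let $\Gamma$ be the underlying graph without the $b$-transitions that leave $R$. We call these transitions \emph{hidden}. Given $\Gamma$, their targets are independent and uniform. From now on paths, $\ed$ and $N_h$ refer to $\Gamma$. Properties \eqref{eq:n4}--\eqref{eq:nh}, Lemma~\ref{lem:graph}(a) with $\varepsilon=\beta$, and Lemma~\ref{lem:graph}(b) survive the deletion of edges. \emph{We fix a graph $\Gamma$ with these properties and condition on it.} No constant below depends on $\Gamma$.

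We need three exceptional sets.
\begin{itemize}
\item $Z_{\rm cyc}$ is a set of at most $\delta n$ states meeting all short cycles.
\item $Z_{\rm fib}$ consists of the states with more than $1/\delta$ preimages under $a^h$. Its size is at most $\delta n$.
\item $Z_{\rm in}$ consists of the states at which more than $17^M$ directed paths of length $4M$ end. There are at most $16^Mn$ such paths in all, so its size is at most $\beta n/4$.
\end{itemize}
Put $Z^*=R\cup Z_{\rm in}\cup N_h(Z_{\rm cyc}\cup Z_{\rm fib})$. Then $|Z^*|\le3\beta n/4$. A \emph{barrier} is a set $Z\supseteq Z^*$ of at most $\beta n$ states. A \emph{block} is one of the $16$ words of length $4$.

\begin{lemma}\label{lem:prune}
To every barrier $Z$ one can assign a set $G(Z)$ with $|Q\setminus G(Z)|\le\mu n$ such that:
\begin{enumerate}
\item[(a)] every block can be read in $\Gamma$ from every state of $G(Z)$, along a path avoiding $Z$;
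\item[(b)] for each $p\in G(Z)$, at most one block maps $p$ outside $G(Z)$;
\item[(c)] if $\emptyset\ne P\subseteq G(Z)$ and each state of $P$ is mapped into $P$ by at least nine blocks, then $|P|>\mu n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the sets $B\supseteq Z$ of size at most $\alpha n$, take one that maximizes $\ed(B)-\frac{21}{20}|B|$. The maximum is at least $-\frac{21}{20}\beta n$, so Lemma~\ref{lem:graph}(a) gives $|B|\le42\beta n\le\alpha n/2$. By maximality,
\begin{equation}\label{eq:sparse}
\text{at most $\tfrac{21}{20}|S|$ edges lead from $S$ into $S\cup B$, if $S\cap B=\emptyset$ and $|S|\le\alpha n/2$.}
\end{equation}
Put $G(Z)=Q\setminus N_4(B)$. The size bound follows from \eqref{eq:n4}, and (a) holds because $R\subseteq Z\subseteq B$.

Suppose that two blocks map $p\in G(Z)$ into $N_4(B)$. Prolong both paths by shortest paths to $B$, and let $S$ consist of their states outside $B$. Then $|S|\le15$. Every state of $S$ has an edge into $S\cup B$, and the state where the blocks diverge has two. This contradicts \eqref{eq:sparse} and proves (b).

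For (c), choose for each $p\in P$ two blocks with different first letters that map it into $P$. The states on all these paths form a set $S$ that is disjoint from $B$ and has $|S|\le7|P|$. Moreover $\ed(S)\ge|S|+|P|\ge\frac87|S|$. By \eqref{eq:sparse}, $|S|>\alpha n/2=7\mu n$.
\end{proof}

A state is \emph{safe} if it belongs to some $G(Z)$. Two safe states are \emph{near} if they are merged by a block or by $a^h$, and \emph{far} otherwise. By \eqref{eq:nh}, at most $\mu n$ states are near a given one. A pair or triple is \emph{$Z$-free} if its states lie in $G(Z)$ and are pairwise far. A uniformly random pair or triple is thus $Z$-free with probability at least $1-6\mu$. We put $G=G(Z^*)$ and say \emph{free} for $Z^*$-free. These are the data with which we shall verify flexibility.

Every directed path of length at most $h$ from a safe state avoids $Z_{\rm cyc}$. Also, with directions ignored,
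\begin{equation}\label{eq:girth}
\begin{gathered}
\text{two states are joined in $\Gamma-Z_{\rm cyc}$ by at most one}\\
\text{non-backtracking walk of length at most $\tfrac12\sqrt{\ln n}$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:near}
Let $p\ne q$ be safe. All blocks $w$ for which $p.w$ and $q.w$ are safe and near begin with the same letter. If $p$ and $q$ are far, there is at most one such block.
\end{lemma}
\begin{proof}
Given such a block $w$, let $v$ be a block or $a^h$ with $p.wv=q.wv$. Let $u$ be the shortest prefix of $wv$ that merges $p$ and $q$. Going from $p$ along $u$, and then backwards along $u$ to $q$, gives a non-backtracking walk in $\Gamma-Z_{\rm cyc}$ of length at most $2h+8$. By \eqref{eq:girth}, the word $u$ does not depend on $w$. It is nonempty, and if $p$ and $q$ are far it has $w$ as a prefix.
\end{proof}

Lemmas~\ref{lem:prune}(b) and~\ref{lem:near} show that, for any barriers $Z_1,Z_2,Z_3$,
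\begin{equation}\label{eq:ten}
\begin{gathered}
\text{a pairwise far triple in $G(Z_1)\times G(Z_2)\times G(Z_3)$ is mapped}\\
\text{to a triple of the same kind by at least $16-3-3=10$ blocks.}
\end{gathered}
\end{equation}
Likewise, at least $13$ blocks map a free pair to a free pair.

\subsection{From Many Triples to Flexibility}\label{sub:flex}

Fix a free triple $x_0$. We shall \emph{expose} states of $R$, that is, look at their hidden transitions. Each choice of states will depend only on $\Gamma$, $x_0$ and the transitions already seen. The unexposed transitions therefore remain independent and uniform.

A triple is \emph{known} if it equals $x_0.w$ for a word $w$ whose three paths use only edges of $\Gamma$ and exposed transitions. It is \emph{fresh} if none of its states is exposed. A \emph{system} is a set of known triples, each consisting of three distinct states of $R$, no two of which share more than one state.

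\begin{theorem}\label{th:triples}
There is a constant $\varepsilon>0$ such that, for every free triple $x_0$, some exposure procedure produces w.e.p.\ a system of at least $\varepsilon n^2$ fresh triples. The probability bound is uniform in $\Gamma$ and $x_0$.
\end{theorem}

We prove this in the next subsection, and first derive flexibility from it.

\begin{proof}[Proof of Theorem~\ref{th:flex}]
We claim that w.e.p.\ every free triple $x_0=(p_0,q_0,r_0)$ has two properties.
\begin{enumerate}
\item[(T1)] There is a word $w$ such that $p_0.w=q_0.w$ and $(q_0,r_0).w$ is free.
\item[(T2)] Every congruence containing $(p_0,q_0)$ has a closed class that meets $G$.
\end{enumerate}
There are at most $n^3$ triples, so we may fix $x_0$. Take the system from Theorem~\ref{th:triples}. Each state lies in at most $n/2$ of its triples.

\emph{Proof of \textup{(T1)}.} A random choice shows that there is a set $U$ such that at least $\varepsilon n^2/8$ triples $(p,q,r)$ of the system have $p\in U$ and $q,r\notin U$. Hence at least $\varepsilon n/8$ states $p\in U$ each lie in at least $m=\lceil\varepsilon n/16\rceil$ of these triples. For every such $p$ select $m$ of them. Their pairs $(q,r)$ are disjoint. Let $J_p$ be the set of states $q.b$, taken over the selected pairs for which $(q,r).b$ is free.

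Expose the states of $R\setminus U$. For a fixed $p$, each pair in turn adds a new element to $J_p$ with conditional probability at least $1-6\mu-m/n\ge1/2$. So w.e.p.\ all the sets $J_p$ have at least $\varepsilon n/64$ elements. Now expose the states $p$. Except with probability at most $(1-\varepsilon/64)^{\varepsilon n/8}$, one of them has $p.b\in J_p$. This gives (T1).

\emph{Proof of \textup{(T2)}.} Some state is the first entry of at least $\varepsilon n$ triples of the system. Their second entries form a set $V$ of at least $\varepsilon n$ unexposed states. Split it into halves $V_1$ and $V_2$. W.e.p.\ the set $H=G\cap V_1.b$ has $\Omega(n)$ elements. Since $G.a^h$ avoids $Z_{\rm fib}$, we have $|H.a|\ge\delta|H|$. Hence w.e.p.\ $V_2.b$ meets both $V$ and $H.a$.

In any congruence containing $(p_0,q_0)$, the set $V$ lies in one class $S$. The set $V.b$ also lies in one class, and it meets $V$. So $S.b\subseteq S$ and $H\subseteq S$. As $H.a$ meets $V_2.b\subseteq S$, we also get $S.a\subseteq S$. This gives (T2).

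It remains to check (F1)--(F5). Property (F1) holds because $|Q\setminus G|\le\mu n$ and at most $\mu n$ states are near a given one. Property (F3) follows from Lemma~\ref{lem:prune}(c), applied to the set of states described in (F3).

For (F4), let $(q,q')$ be free and $p\in G\setminus\{q\}$. By Lemmas~\ref{lem:prune}(b) and~\ref{lem:near}, all but at most $3+1+8$ blocks map both $(q,q')$ and $(p,q)$ to free pairs. So we may assume that $(p,q)$ is free as well. If now $p=q'$, we are done. Otherwise all but at most $3+2+8$ blocks map $(p,q',q)$ to a free triple, and (T1) applies. For (F2), given $p,q'\in G$, choose $q\in G\setminus\{p\}$ far from $q'$ and use (F4).

Finally, every free pair extends to a free triple. By (T2), a congruence containing the pair has a closed class with a state in $G$. More than $\mu n$ states are reachable from this state, by Lemma~\ref{lem:prune}(b,c). Lemma~\ref{lem:gap}(a) shows that, outside an event of exponentially small unconditional probability, every such state reaches at least $(\nu_2-\mu)n>3n/4$ states. This is (F5).
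\end{proof}

\subsection{Searching for More Triples}\label{sub:growth}

A \emph{$D$-system} is a system in which each state lies in at most $D$ triples. It is \emph{full} if it has at least $\delta Dn$ triples. As long as at most $\delta n/2$ states are exposed, a full $D$-system contains at least $\delta Dn/2$ fresh triples. We start with $D=1$ and repeatedly multiply $D$ by $8$.

\begin{lemma}\label{lem:start}
A full $1$-system exists before any state is exposed.
\end{lemma}
\begin{proof}
Take a $1$-system with fewer than $\delta n$ triples, and let $S$ be the set of its states. By \eqref{eq:nh}, $Z=Z^*\cup N_h(S)$ is a barrier. It suffices to find a known $Z$-free triple $y$, because $y.a^h$ can then be added to the system.

Suppose that $G(Z_1)\times G(Z_2)\times G(Z_3)$ contains a known pairwise far triple. By \eqref{eq:ten} and Lemma~\ref{lem:prune}(c), the $i$-th entries of all such triples form a set of more than $\mu n$ states, and this set meets $G(Z)$. So the supposition remains true when $Z_i$ is replaced by $Z$. Start from $x_0$ with $Z_1=Z_2=Z_3=Z^*$, and make this replacement for $i=1,2,3$.
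\end{proof}

The next lemma is the heart of the proof. Exposing about $\sigma n$ states fills a fraction of order $\sigma^{2/3}$ of the next system, which is much more than $\sigma$. The gain comes from using the edges of $\Gamma$ many times over.

\begin{lemma}\label{lem:step}
There are constants $\rho_0,c_1>0$ for which the following holds when $n$ is large. Let $1\le D\le\rho_0n$ and $\sigma=(\ln(n/D))^{-6}$. Suppose that at most $\delta n/2$ states are exposed, that $Y$ is a full $D$-system, and that $Y'$ is an $8D$-system which is not full. Then we can expose at most $2\sigma n$ further states so that, with conditional probability at least $1-e^{-c_1\sigma n}$, the system $Y'$ extends to an $8D$-system with at least $\sigma^{2/3}Dn$ more triples.
\end{lemma}
\begin{proof}
We have $\sigma\ge(\ln n)^{-6}$. By choosing $\rho_0$ small, we can make both $\sigma$ and $\sigma^{-12}D/n$ smaller than any given constant.

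\medskip\noindent\textbf{1. The batch.}
We find a number $d$ and a set $X$ of fresh triples of $Y$ that covers at most $2\sigma n$ states, each at most $d$ times, with
\begin{equation}\label{eq:batch}
\sigma^2D\le d\le D,\qquad |X|\ge\delta\sigma nd/35 .
\end{equation}
If $\sigma^2D\le1$, put $d=1$. A greedy choice gives at least $\delta n/6$ disjoint fresh triples, and we take $\lfloor\sigma n/2\rfloor$ of them.

Otherwise put $d=7\sigma^2D$ and select each state independently with probability $\sigma$. A fresh triple is wholly selected with probability $\sigma^3$. Given this, it meets on average at most $3\sigma^2D$ other wholly selected triples. Let $X$ consist of the wholly selected fresh triples that meet at most $6\sigma^2D$ others. By Markov's inequality, $\E|X|\ge\sigma^3\delta Dn/4=\delta\sigma nd/28$. More than $2\sigma n$ states are selected with probability at most $e^{-\sigma n/3}$, and always $|X|\le n^2$. So some outcome is as required.

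Fix $X$ and expose the set $V$ of its states. For each $x\in X$, the triple $x.b$ is uniform in $Q^3$.

\medskip\noindent\textbf{2. The descendants of a triple.}
At most $6\delta n$ states lie in more than $4D$ triples of $Y'$. Call their set $S$, and take the barrier $Z=Z^*\cup N_h(S)$. Let $t\ge0$ be the largest multiple of $M$ such that
\[
\Lambda:=\frac{17^t}{\delta}\le\frac{D}{60\sigma d}.
\]
It exists because $d\le D$ and $\sigma$ is small. By \eqref{eq:batch} and the maximality of $t$,
\begin{equation}\label{eq:t}
17^t\le\Lambda\le\sigma^{-3},\qquad 17^t=\Omega\bigl(D/(\sigma d)\bigr),\qquad t=O(\ln\ln n).
\end{equation}

Write $u\to z$ if a directed path of length $4t$ avoiding $Z$ leads from $u$ to a state $u'$ with $u'.a^h=z$. Each $u$ has at most $16^t\le\Lambda$ successors in this relation. If $u\to z$, then $z\notin S\cup Z_{\rm fib}$. So for a given $z$ there are at most $1/\delta$ choices of $u'$. Since $Z_{\rm in}\subseteq Z$, at most $17^t$ of the paths end at each $u'$. Thus each $z$ has at most $\Lambda$ predecessors.

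Let $y$ be a $Z$-free triple. By \eqref{eq:ten}, at least $10^t$ words $w$ of length $4t$ take $y$ to a $Z$-free triple along paths avoiding $Z$. Each triple $y.wa^h$ consists of three distinct states of $R$. By \eqref{eq:girth} and \eqref{eq:t}, different words give different $i$-th entries, for each $i$. So each of these triples meets at most six others. We can therefore fix in advance $T=\lceil10^t/7\rceil$ pairwise disjoint ones, denoted $o_1(y),\dots,o_T(y)$.

\medskip\noindent\textbf{3. Many descendants can be added.}
A \emph{candidate} is a pair $(x,j)$ with $x\in X$ and $1\le j\le T$. It is \emph{present} if $x.b$ is $Z$-free, and then its triple is the known triple $o_j(x.b)$. A set of present candidates is \emph{admissible} if
\begin{itemize}
\item the triple of a member never shares two states with a triple of $Y'$ or with the triple of another member, and
\item each state lies in the triples of at most $4D$ members.
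\end{itemize}
These triples avoid $S$, so adding them to $Y'$ gives an $8D$-system. Let $\xi$ be the greatest size of an admissible set. To estimate $\E\xi$, discard a candidate $(x,j)$ in each of four cases.
\begin{enumerate}
\item[(i)] It is not present. This has probability at most $6\mu<1/10$.
\item[(ii)] Its triple shares two states with a triple of $Y'$. The system $Y'$ covers $O(Dn)$ pairs of states, and each has at most $\Lambda^2$ pairs of predecessors. So the probability is $O(\Lambda^2D/n)$.
\item[(iii)] Its triple shares two states with that of another present candidate $(x',j')$. Then $x'\ne x$. Call two states \emph{linked} if they have a common successor; a state is linked to at most $\Lambda^2$ states. There must be distinct $v_1,v_2$ in $x$ and distinct $v_1',v_2'$ in $x'$ with $v_i.b$ linked to $v_i'.b$ for $i=1,2$. For each of the at most $Dn$ triples $x'$ disjoint from $x$, this has probability $O(\Lambda^4/n^2)$. For each of the at most $3D$ triples $x'$ meeting $x$, one of the $v_i'$ is outside $x$, so it has probability $O(\Lambda^2/n)$. The total is $O(\Lambda^4D/n)$.
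\item[(iv)] For some state $z$ of its triple, more than $D/d$ states $v\in V$ outside $x$ satisfy $v.b\to z$. Given $x.b$, the expected number of such $v$ is at most $2\sigma\Lambda$ for each $z$. So the probability is at most $6\sigma\Lambda d/D\le1/10$.
\end{enumerate}
A state in the triple of a surviving candidate lies in the triples of at most $d(3+D/d)\le4D$ candidates. Hence the survivors form an admissible set. Since $\Lambda^4D/n\le\sigma^{-12}D/n$ is small, $\E\xi\ge|X|T/2$.

Changing one value $v.b$ affects at most $dT$ candidates, and subsets of admissible sets are admissible. So it changes $\xi$ by at most $dT$. McDiarmid's inequality and \eqref{eq:batch} give
\[
\Pr\bigl(\xi<|X|T/4\bigr)\le\exp\Bigl(-\frac{|X|^2}{16\sigma nd^2}\Bigr)\le e^{-c_1\sigma n},\qquad c_1=(\delta/140)^2 .
\]
Finally $10^5>17^4$, so $10^t\ge17^t\,17^{-t/5}\ge17^t\sigma^{3/5}$. By \eqref{eq:batch} and \eqref{eq:t},
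\[
|X|T/4=\Omega\bigl(\sigma nd\cdot17^t\sigma^{3/5}\bigr)=\Omega(\sigma^{3/5}Dn).
\]
The implied constants do not depend on $\rho_0$. Hence this exceeds $\sigma^{2/3}Dn$ when $\rho_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:triples}]
Let $\rho\le\rho_0$ be a small constant. Start with the full $1$-system of Lemma~\ref{lem:start}. Given a full $D$-system with $D\le\rho n$, put $Y'=\emptyset$ and apply Lemma~\ref{lem:step} until $Y'$ is full. Then continue with $8D$ in place of $D$. Charge each application the cost $2\sigma n$. Abandon the procedure as soon as the total cost $F$ of the unsuccessful applications exceeds $\delta n/8$.

For a given $D$ there are at most $\lceil8\delta\sigma^{-2/3}\rceil\le\sigma^{-2/3}$ successful applications. So, if $\rho$ is small enough, all successful applications together cost at most
\[
\sum_{D=8^i\le\rho n}\frac{2n}{\ln^2(n/D)}\le\frac{\delta n}8 .
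\]
Thus at most $\delta n/4$ states are exposed as long as the procedure is not abandoned, and Lemma~\ref{lem:step} always applies. Each application costs at least $2n/\ln^6n$, so there are at most $\ln^6n$ of them.

An application multiplies $e^{c_1F/2}$ by a factor whose conditional expectation is at most $1+e^{-c_1\sigma n}e^{c_1\sigma n}=2$. By Markov's inequality, the procedure is abandoned with probability at most $2^{\ln^6n}e^{-c_1\delta n/16}$. Otherwise it ends with a full $D$-system for some $D>\rho n$, and this contains at least $\delta\rho n^2/2$ fresh triples.
\end{proof}

Theorem~\ref{th:flex} is now established. We return to $k$ letters and assemble the proofs of the first two theorems.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) By Theorem~\ref{th:flex} we may assume that $a$ and $b$ form a flexible automaton. We may also assume that no letter maps a set of at least $3n/4$ states into its complement, since the contrary has probability at most $k2^n4^{-3n/4}=k2^{-n/2}$. Let $C$ be a large component, and let $S\subseteq C$ be the stability class from Lemma~\ref{lem:stable}. Each letter maps $S$ into a class that meets $S$. So $S$ is closed, and $S=C$. All pairs in $C$ can therefore be merged, and $C$ is synchronizing.

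(b) The first inequality is Lemma~\ref{lem:tracks}. For the second, apply (a) to automata with $N=\lfloor n/\nu\rfloor$ states. As $n>N/2$, such an automaton has at most one component of size $n$. Hence
\[
\binom Nn\left(\frac nN\right)^{kn}s_n\,f_{n,k}\le e^{-cN}.
\]
By \eqref{eq:comp} and Lemma~\ref{lem:surj}(b), the factor in front of $f_{n,k}$ is $e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
The rank of $\A$ is the sum of the ranks of its components. Indeed, some word takes all states into the components, and these can then be compressed one after another. By Theorem~\ref{th:main}(a), we may assume that a large component, if present, contributes $1$.

For a set $J$ of fixed size, let $E_J$ be the event that there is a large component disjoint from $J$. Lemma~\ref{lem:gap} and symmetry give $\Pr(E_J)\to(1-\nu)^{|J|}$. This event does not depend on the transitions leaving $J$. When $J$ is closed, it simply says that a large component exists.

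Apart from an event of probability $O(n^{-(k-1)d})$, the small components contain at most $d-1$ states. The rank is then at most $d$. It equals $d$ exactly when some set $J$ of size $d-1$ is permuted by every letter and $E_J$ holds. The probabilities of these events sum to
\[
\binom n{d-1}\left(\frac{(d-1)!}{n^{d-1}}\right)^k\bigl((1-\nu)^{d-1}+o(1)\bigr).
\]
Their pairwise intersections contribute $O(n^{-(k-1)d})$, because the union of two such sets is closed and has between $d$ and $2d$ states. This proves the formula for rank $d$, and the case $d=2$ gives the probability of being synchronizing.

Similarly, apart from an event of probability $O(n^{-3(k-1)})$, the automaton is non-synchronizing with a unique component exactly when, for some two-element set $J$, the letters permute $J$, not all of them fix it pointwise, and $E_J$ fails. The probability of this is asymptotic to $\binom n2(2^k-1)n^{-2k}(1-(1-\nu)^2)$. The component is unique with probability tending to $1$, so the last formula follows.
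\end{proof}

\section{The Exact Rate for Large Alphabets}

With many letters, there are many independent chances to find a flexible pair of them. So we may assume that there is a very large stability class, and count the ways in which synchronization can still fail.

\begin{proof}[Proof of Theorem~\ref{th:rate}]
By Lemmas~\ref{lem:surj} and~\ref{lem:tracks}, it suffices to show that a random automaton is strongly connected and non-synchronizing with probability at most $(\omega\gamma_k)^ne^{o(n)}$.

We first discard two events. The first is that none of $\lfloor k/2\rfloor$ fixed disjoint pairs of letters is flexible. By Theorem~\ref{th:flex}, it has probability at most $e^{-c\lfloor k/2\rfloor n}$ with an absolute constant $c>0$. The second is that some set of at least $3n/4$ states is mapped into its complement by at least $k/2$ letters. It has probability at most $2^{n+k}4^{-3kn/8}$. Since $\omega\gamma_k\ge1/(e^2k)$, both are negligible for large $k$.

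\medskip\noindent\textbf{1. A partition of the states.}
Consider a strongly connected non-synchronizing automaton outside these events. By Lemma~\ref{lem:stable}, it has a stability class $S_0$ of size at least $3n/4$. At least $k/2$ letters map $S_0$ into itself. Let $P$ be the set of states forming a deadlock with a state of $S_0$. It is nonempty by strong connectivity, and is disjoint from $S_0$. Every letter that preserves $S_0$ preserves $P$. Also, replacing one state of a deadlock by a state of the same stability class gives a deadlock, so $P$ is a union of classes.

Take a shortest sequence of classes $S_0,S_1,\dots$ that ends inside $P$ and in which each class is mapped into the next by some letter. If it has at most $\sqrt n$ steps, replace its last class by $P$. Otherwise stop it at the first class of size at most $\sqrt n$. Either way we obtain disjoint nonempty sets $S_0,\dots,S_m$ with $1\le m\le\sqrt n$. Let $S_*$ be the set of the remaining states. All parts of this partition are unions of classes, and so:
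\begin{enumerate}
\item[(i)] for $i<m$, each letter maps $S_i$ into a single part, and some letter maps it into $S_{i+1}$;
\item[(ii)] either $|S_m|\le\sqrt n$, or some $\lceil k/2\rceil$ letters map $S_m$ into itself;
\item[(iii)] every state has an incoming transition.
\end{enumerate}

\medskip\noindent\textbf{2. Counting.}
Fix $m$, the sizes $n_j=x_jn$ of the parts, the target parts in (i), and the letters in (ii). There are $e^{o(n)}$ choices for these data, and then at most $\prod_jx_j^{-n_j}$ choices for the partition. If $S_*$ is empty, we omit the factors that refer to it.

Fix the partition as well, and let $l_j$ be the number of transitions entering the part $S_j$. Condition on the target part of every transition. Then (iii) is impossible unless $l_*\ge n_*$. Since $\sum_j(kn_j-l_j)=0$, Lemma~\ref{lem:surj}(a) bounds its conditional probability by
\[
\prod_j\pi(l_j,n_j)\le\omega^ne^{o(n)}.
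\]

Next put $\theta=x_0/x_*\ge1$. The probability that (i), (ii) and $l_*\ge n_*$ all hold is at most $\theta^{-n_*}\,\E[\theta^{l_*}\mathbf 1_{\text{(i),(ii)}}]$. This expectation is a product over the transitions. A transition prescribed to go from $S_i$ to $S_{i+1}$ contributes $x_{i+1}$, and any other transition covered by (i) contributes at most $x_0$. A transition prescribed in (ii) contributes $x_m$. An unrestricted one contributes $1-x_*+x_0\le2$. So the transitions leaving $S_m$ contribute at most $(2x_m)^{kn_m/2}e^{o(n)}$ in both cases of (ii).

Multiplying by the number of partitions, we get the bound $\omega^ne^{n\Phi+o(n)}$, where
\[
\Phi=\sum_{i<m}x_i\ln\frac{x_0^{k-1}x_{i+1}}{x_i}+x_m\Bigl(\frac k2\ln(2x_m)-\ln x_m\Bigr)+x_*(k\ln2-\ln x_0).
\]

\medskip\noindent\textbf{3. Optimization.}
Put $y=x_m+x_*$, so that $y\le1/4$. The inequality of arithmetic and geometric means gives $x_0^{k-1}(1-x_*-x_0)\le\gamma_k(1-x_*)^k$. By Jensen's inequality, the sum in $\Phi$ is at most
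\[
(1-y)\ln\frac{x_0^{k-1}(1-x_*-x_0)}{1-y}\le(1-y)\ln\frac{\gamma_k(1-x_*)^k}{1-y}\le\ln\gamma_k+y\ln(e^2k)-\tfrac34kx_* .
\]
Since $x_m\le1/4$, the second term of $\Phi$ is at most $x_m(\ln4-\frac k2\ln2)$. The third is at most $x_*(k\ln2+\ln4)$. As $\frac34-\ln2>\frac1{20}$, we conclude that
\[
\Phi\le\ln\gamma_k+y\bigl(\ln(4e^2k)-k/20\bigr),
\]
which is at most $\ln\gamma_k$ for $k\ge200$.
\end{proof}

\section{Conclusions}

Up to an exponentially small probability, a random automaton can fail to be synchronizing only because of its small components. This gives the leading term of the failure probability for every alphabet size. For strongly connected automata, the logarithm of the failure probability has order $-n$, and Theorem~\ref{th:rate} gives its constant for large alphabets.

We have not determined this constant for small alphabets, in particular for two letters. Our argument gives a very small $c$, and hence a very large $k_0$. We do not expect Theorem~\ref{th:rate} to extend to every $k$. A heuristic count of automata of period two suggests the base $2^{1-k}$, and this exceeds $\gamma_k$ exactly when $k\le4$. It is natural to ask whether $f_{n,k}^{1/n}$ tends to $\max(2^{1-k},\gamma_k)$ for all $k\ge2$.

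\end{document}
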